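\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}

\title[Interior curvature estimates]{A short proof of the interior curvature estimate for convex solutions of a curvature quotient equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We give a short proof of B.~Wang's interior curvature estimate for convex graphs satisfying $(\sigma_k/\sigma_{k-2})(\kappa)=\psi(x,u)$. The original proof rests on a refined concavity inequality and the resulting Jacobi inequality. We use neither. An integration by parts shows that low sections of the solution are thin in $k$ directions. This yields an explicit cutoff function, and a Pogorelov type computation based on ordinary concavity completes the proof. The argument also applies to convex solutions of the prescribed special Lagrangian curvature equation, in every dimension and for every phase.
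\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $u$ be a function on a domain in $\bR^n$, and let $\kappa[u]=(\kappa_1,\ldots,\kappa_n)$ be the principal curvatures of its graph, signed so that they are non-negative when $u$ is convex. The general theory of equations prescribing a symmetric function of $\kappa[u]$, or of the eigenvalues of $D^2u$, goes back to Caffarelli, Nirenberg and Spruck \cite{CNS3,CNS5}. The basic examples are the quotients $\sigma_k/\sigma_l$, $0\le l<k\le n$, where
\[
\sigma_k(\kappa)=\sum_{i_1<\cdots<i_k}\kappa_{i_1}\cdots\kappa_{i_k},\qquad \sigma_0=1 .
\]

\begin{definition}
Let $\Gamma_k=\{\kappa\in\bR^n:\sigma_1(\kappa)>0,\ldots,\sigma_k(\kappa)>0\}$. A $C^2$ function $u$ is called \emph{$k$-admissible} if $\kappa[u]\in\Gamma_k$ at every point.
\end{definition}

This note is about second order estimates that require no boundary information. For the Hessian quotients, Lu \cite{Lu} showed that such estimates fail when $k-l\ge3$. For $k-l\le2$, Lu and Tsai \cite{LT} reduced the estimate for convex solutions to an algebraic inequality which is stronger than the usual concavity of the operator. That inequality was proved by Tsai \cite{Tsai} for $k-l=1$, and by Li--Wu \cite{LW1} and Dong--Zhang \cite{DZ} for $k-l\in\{1,2\}$. Wang \cite{Wang} used it to treat the curvature equation
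\begin{equation}\label{eq}
\left(\frac{\sigma_k}{\sigma_{k-2}}\right)(\kappa[u])=\psi(x,u(x)).
\end{equation}
We show that the inequality is not needed for this purpose.

\begin{theorem}\label{main}
Let $2\le k\le n$ and $r>0$, and let $\psi\in C^{1,1}(\overline{B_r}\times\bR)$ be positive. If $u\in C^4(B_r)$ is a convex, $k$-admissible solution of \eqref{eq} in $B_r$, then
\begin{equation}\label{estimate}
\sup_{B_{r/2}}\kappa_{\max}\le C .
\end{equation}
The constant $C$ depends only on $n$, $k$, $r$, $\|u\|_{L^\infty(B_r)}$, $\|Du\|_{L^\infty(B_r)}$, $(\inf_{\cD}\psi)^{-1}$ and $\|\psi\|_{C^{1,1}(\cD)}$, where $\cD=\overline{B_{3r/4}}\times[-M,M]$ and $M=1+\|u\|_{L^\infty(B_r)}$.
\end{theorem}

\begin{remark}
For $3\le k\le n-1$ this is the main theorem of \cite{Wang}, with the same hypotheses and the same dependence of the constant. The cases $k=2$ and $k=n$ are due to Guan--Qiu \cite{GQ} and Liu \cite{Liu1}. Wang's proof has three stages: the concavity inequality of \cite{LW1,DZ}, a Jacobi inequality for $\log\kappa_{\max}$, and a case analysis for the auxiliary function of \cite{GQ}. None of these occurs below. The results we quote are classical: the concavity of $(\sigma_k/\sigma_{k-2})^{1/2}$, the differentiation formulas for functions of eigenvalues, the structure equations of a hypersurface, and John's lemma.
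\end{remark}

\begin{remark}
The plan of the proof comes from Mooney \cite{Mooney1}. He treated convex solutions of $\sigma_2(D^2u)=1$ by proving strict $2$-convexity and then inserting a quadratic barrier into the Pogorelov estimate of Chou and Wang \cite{CW}. Two observations make this plan work for \eqref{eq}. First, the equation forces $\kappa_{k-1}\kappa_k\ge c$, and on slices of dimension $n-k+2$ this behaves like the planar inequality $\det D^2u\ge c$. Second, the barrier can be chosen to be a subsolution for all tangent planes of bounded slope at once. It can then replace the affine boundary data in the curvature estimate of Sheng, Urbas and Wang \cite{SUW}.
\end{remark}

\begin{remark}
Convexity is essential to our argument. We do not recover the variant for $(k+1)$-admissible solutions given in a closing remark of \cite{Wang}, nor the theorem of Han and Ma \cite{HM} for all $k$-admissible solutions with $\psi\equiv1$.
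\end{remark}

The proof uses only three simple properties of the operator. Smith's special Lagrangian curvature \cite{Smith} has the same properties, which gives the following consequence.

\begin{corollary}\label{cor}
Let $n\ge2$ and $0<\Theta<n\pi/2$, and let $r$ and $\psi$ be as in Theorem \ref{main}. If $u\in C^4(B_r)$ is a convex solution of
\begin{equation}\label{SL}
\sum_{i=1}^n\arctan\frac{\kappa_i}{\psi(x,u(x))}=\Theta\quad\text{in }B_r,
\end{equation}
then \eqref{estimate} holds, with $\Theta$ in place of $k$ among the quantities that determine $C$.
\end{corollary}

\begin{remark}
This was proved for $\psi\equiv1$ by Qiu and Zhou \cite{QZ}, and for $n=3,4$ and $\Theta=\pi$ by Wang \cite{Wang}.
\end{remark}

Section \ref{prelim} lists the facts we need. Theorem \ref{main} is proved in Section \ref{proof} and Corollary \ref{cor} in Section \ref{corproof}. Section \ref{lit} compares the argument with earlier methods.

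\section{Preliminaries}\label{prelim}

Let $f=(\sigma_k/\sigma_{k-2})^{1/2}$, and write $f_i$, $f_{ij}$ for its partial derivatives. It is classical that $\Gamma_k$ is an open convex cone on which $f$ is smooth, positive, symmetric, concave and homogeneous of degree one, with all $f_i>0$; see \cite{Trudinger} or \cite[Section 2]{HS}.

\begin{lemma}\label{structure}
There is $\theta=\theta(n,k)\in(0,1)$ such that, at every $\kappa\in\Gamma_k$ with $\kappa_1\ge\cdots\ge\kappa_n\ge0$,
\begin{enumerate}
\item[(a)] $(f_{ij})\le0$, \ $0<f_1\le\cdots\le f_n$, \ and \ $\sum_if_i\kappa_i=f$;
\item[(b)] $f_k\ge\theta\sum_if_i$;
\item[(c)] $\kappa_{k-1}\kappa_k\ge\theta f^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from concavity, symmetry and homogeneity. The vector $(1,\ldots,1,0,\ldots,0)$ with $k$ ones lies in $\Gamma_k$. Hence so does the vector $\mu$ obtained by subtracting a small $\gamma=\gamma(n,k)>0$ from each entry. By concavity and (a),
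\[
0<f(\mu)\le f(\kappa)+\sum_if_i\,(\mu_i-\kappa_i)=\sum_if_i\mu_i\le kf_k-\gamma\sum_if_i ,
\]
which gives (b). Part (c) follows from $\sigma_k\le\binom nk\kappa_1\cdots\kappa_k$ and $\sigma_{k-2}\ge\kappa_1\cdots\kappa_{k-2}>0$.
\end{proof}

For a symmetric matrix $A$, let $F(A)$ be the value of $f$ at the eigenvalues of $A$. Denote the derivatives of $F$ with respect to the entries by $F^{ij}$ and $F^{ij,pq}$.

\begin{lemma}\label{second}
At $A=\operatorname{diag}(\kappa)$, with $\kappa$ as in Lemma \ref{structure}, we have $F^{ij}=f_i\delta_{ij}$, and every symmetric matrix $T$ satisfies
\[
-\sum_{i,j,p,q}F^{ij,pq}T_{ij}T_{pq}\ge\frac2{\kappa_1}\sum_i(f_i-f_1)T_{1i}^2 .
\]
\end{lemma}

\begin{proof}
The standard formulas (see \cite[Section 5]{Andrews}) are $F^{ij}=f_i\delta_{ij}$ and
\[
-\sum_{i,j,p,q}F^{ij,pq}T_{ij}T_{pq}=-\sum_{i,j}f_{ij}T_{ii}T_{jj}+2\sum_{j<i}\frac{f_i-f_j}{\kappa_j-\kappa_i}T_{ji}^2 ,
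\]
where the quotient means $f_{ij}-f_{ii}$ if $\kappa_i=\kappa_j$. By (a) and symmetry, the first term on the right and all the quotients are non-negative. Keep only the terms with $j=1$. If $\kappa_i<\kappa_1$, use $\kappa_1-\kappa_i\le\kappa_1$. If $\kappa_i=\kappa_1$, then $f_i-f_1=0$.
\end{proof}

Let $\Sigma\subset\bR^{n+1}$ be the graph of $u$, with upward unit normal $\nu$ and second fundamental form $h_{ij}=\langle D_{e_i}e_j,\nu\rangle$. Let $E=(0,\ldots,0,1)$ and
\[
\tau=\langle\nu,E\rangle=(1+|Du|^2)^{-1/2}.
\]
At a given point we always use an orthonormal frame $e_1,\ldots,e_n$ with $h_{ij}=\kappa_i\delta_{ij}$ and $\kappa_1\ge\cdots\ge\kappa_n$. For $h$ and for functions on $\Sigma$, further subscripts denote covariant derivatives. The tensor $h_{ijp}$ is symmetric by the Codazzi equations, and the structure equations give
\begin{gather}
\Phi_{ii}=D^2\Phi(e_i,e_i)+\kappa_i\langle D\Phi,\nu\rangle\qquad\text{for }\Phi\in C^2(\bR^{n+1}),\label{gauss}\\
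\tau_i=-\kappa_i\langle e_i,E\rangle,\qquad \tau_{ii}=-\sum_jh_{iij}\langle e_j,E\rangle-\kappa_i^2\tau,\label{tau}\\
h_{11ii}=h_{ii11}+\kappa_1^2\kappa_i-\kappa_1\kappa_i^2 .\label{simons}
\end{gather}
The linearized operator is $L=\sum_{i,j}F^{ij}\nabla_i\nabla_j=\sum_if_i\nabla_i\nabla_i$.

Finally, we recall John's lemma \cite{John}: for each compact convex set $S\subset\bR^n$ with non-empty interior, there are a point $x_*$ and a solid ellipsoid $\mathcal E$ centered at the origin such that $x_*+\mathcal E\subset S\subset x_*+n\mathcal E$.

\section{Interior curvature estimates}\label{proof}

We now prove Theorem \ref{main}. With $\phi=\psi^{1/2}$, the equation reads
\begin{equation}\label{feq}
f(\kappa)=\phi\quad\text{on }\Sigma .
\end{equation}
Fix $x_0\in B_{r/2}$ and put $R=r/8$, so that $\overline{B_{2R}(x_0)}\subset B_{3r/4}$. Replace $u(x)$ by $R^{-1}u(x_0+Rx)$ and $\phi(x,x_{n+1})$ by $R\phi(x_0+Rx,Rx_{n+1})$. Then $u\in C^4(\overline{B_2})$ is a convex solution of \eqref{feq} with $|Du|\le K$, where $K$ is the original gradient bound. Near $\Sigma$, the function $\phi$ has a controlled $C^{1,1}$ norm and a controlled positive lower bound. It suffices to show that $\kappa_1(0)\le C$. Here and below, $c$ and $C$ are positive constants depending only on the data listed in the theorem.

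\subsection{Part I: the cutoff function}
Let $\ell(x)=u(0)+Du(0)\cdot x$ and $v=u-\ell$. Then $v$ is convex, $v\ge v(0)=0$ and $|Dv|\le2K$. Let $\lambda_1\ge\cdots\ge\lambda_n\ge0$ be the eigenvalues of $D^2v=D^2u$. The $\kappa_i$ are the eigenvalues of $\tau D^2u\le D^2u$ with respect to the metric $I+Du\otimes Du\ge I$, so $\lambda_i\ge\kappa_i$ by the min-max principle. Lemma \ref{structure}(c) now gives a controlled constant $c_0>0$ with
\begin{equation}\label{product}
\lambda_{k-1}\lambda_k\ge\kappa_{k-1}\kappa_k\ge c_0\quad\text{in }\overline{B_2}.
\end{equation}
We first show that the sections $S_t=\{x\in\overline{B_1}:v(x)\le t\}$ are thin when $t$ is small.

\begin{lemma}\label{thin}
For each $\delta\in(0,1)$ there is $t\in(0,1)$, depending only on $\delta$ and the data, such that $S_t$ contains no $(n-k+1)$-dimensional disk of radius $\delta$.
\end{lemma}

\begin{proof}
Suppose that $0<t<1$ and that $S_t$ contains $\{y+z:z\in Z,\ |z|\le\delta\}$, where $Z$ is a subspace of dimension $n-k+1$. Since $k\ge2$, there is a unit vector $e\perp Z$. Set
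\[
V(z,s)=v(y+z+se),\qquad z\in Z,\quad |z|\le\delta,\quad 0\le s\le1 .
\]
Then $0\le V\le t+2Ks$. By the min-max principle, the restriction of $D^2v\ge0$ to a subspace of dimension $n-j+1$ has trace at least $\lambda_j$. Applying this to $Z$ and to $Z\oplus\bR e$, we get
\begin{equation}\label{slice}
\Delta_zV\ge\lambda_k,\qquad \Delta_zV+V_{ss}\ge\lambda_{k-1}.
\end{equation}
Fix a smooth radial function $\chi\ge0$ on $Z$, supported in $\{|z|<\delta\}$, with $\int\chi\,dz=1$. Put
\[
a(s)=\int\chi\,\Delta_zV\,dz,\qquad m(s)=\int\chi\,V_{ss}\,dz .
\]
By \eqref{product}, \eqref{slice} and the Cauchy--Schwarz inequality, $a(a+m)\ge c_0$. Integration by parts gives
\[
0<a(s)=\int V\Delta_z\chi\,dz\le C_\delta(t+s),\qquad
\int_0^1m\,ds=\int\chi\,\big[V_s(z,1)-V_s(z,0)\big]\,dz\le4K ,
\]
where $C_\delta$ depends only on $n$, $k$, $K$ and $\delta$. Therefore
\[
\frac{c_0}{C_\delta}\log\frac1t\le\int_0^1\frac{c_0}{a}\,ds\le\int_0^1(a+m)\,ds\le2C_\delta+4K .
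\]
This is impossible for $t=\frac12\exp\big(-C_\delta(2C_\delta+4K)/c_0\big)$.
\end{proof}

From now on, functions of $x$ are also regarded as functions on $\Sigma$.

\begin{lemma}\label{cutoff}
There is $\eta\in C^4(\overline{B_1})$ such that $\eta(0)\ge c$, $\eta\le0$ on $\partial B_1$, and
\[
|\eta|+|\nabla\eta|\le C,\qquad L\eta\ge-C\qquad\text{in }B_1 .
\]
\end{lemma}

\begin{proof}
Let $\varepsilon=\theta/(1+K^2)$ and $\delta=\sqrt\varepsilon/(4n)$, and take $t$ from Lemma \ref{thin}. Apply John's lemma to $S_t$. By Lemma \ref{thin}, the $k$ shortest semi-axes of $\mathcal E$ have length less than $\delta$. Let $Y$ be their span and let $P$ be the orthogonal projection onto $Y$. Then $|P(x-x_*)|\le n\delta$ on $S_t$. Since $0\in S_t$, it follows that
\[
|Px|^2\le(2n\delta)^2=\varepsilon/4\qquad\text{for }x\in S_t .
\]
Define
\[
w(x)=t\Big(|Px|^2-\varepsilon|x|^2+\frac\varepsilon2\Big),\qquad \eta=w-v .
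\]
Then $\eta(0)=t\varepsilon/2$ and $|\eta|+|\nabla\eta|\le C$. On $\partial B_1$ we have $w=t(|Px|^2-\varepsilon/2)$. Thus $w\le0\le v$ on $\partial B_1\cap S_t$, and $w\le t<v$ on $\partial B_1\setminus S_t$. Hence $\eta\le0$ on $\partial B_1$.

To estimate $L\eta$, write $\bar\xi\in\bR^n$ for the horizontal part of a tangent vector $\xi$. The map $\xi\mapsto\bar\xi$ is a linear isomorphism with $|\xi|^2/(1+K^2)\le|\bar\xi|^2\le|\xi|^2$. The function $\eta$ is the restriction to $\Sigma$ of $\Phi=w(x)+\ell(x)-x_{n+1}$, so \eqref{gauss} and Lemma \ref{structure}(a) give
\[
L\eta=2t\sum_if_i\big(|P\bar e_i|^2-\varepsilon|\bar e_i|^2\big)+\phi\,\langle D\Phi,\nu\rangle
\ge2t\Big(f_k\sum_{i\ge k}|P\bar e_i|^2-\varepsilon\sum_if_i\Big)-C .
\]
Since $(n-k+1)+\dim Y>n$, there is a unit vector $\xi\in\operatorname{span}(e_k,\ldots,e_n)$ with $\bar\xi\in Y$. By the Cauchy--Schwarz inequality,
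\[
\sum_{i\ge k}|P\bar e_i|^2\ge|P\bar\xi|^2=|\bar\xi|^2\ge\frac1{1+K^2}.
\]
Lemma \ref{structure}(b) and the choice of $\varepsilon$ now give $L\eta\ge-C$.
\end{proof}

\subsection{Part II: the maximum principle argument}
Consider the continuous function
\[
Q=\frac{\eta^2\kappa_1}{\tau}\qquad\text{on }\{x\in\overline{B_1}:\eta(x)\ge0\}.
\]
By Lemma \ref{cutoff}, it attains its maximum at a point of $B_1$ where $\eta>0$. All computations below are made at that point.

Extend $e_1$ to a unit tangent field $\xi$ with $\nabla\xi=0$ at the point, for instance by normalizing the tangential part of the constant vector $e_1$. Put $b=\log h(\xi,\xi)$. Since $b\le\log\kappa_1$ with equality at the point, the $C^2$ function
\begin{equation}\label{test}
b-\log\tau+2\log\eta
\end{equation}
has a local maximum there, whatever the multiplicity of $\kappa_1$. As $|\xi|=1$ and $\nabla\xi=0$, we have $h(\nabla_i\nabla_i\xi,e_1)=\kappa_1\langle\nabla_i\nabla_i\xi,e_1\rangle=0$. Hence
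\[
b_i=\frac{h_{11i}}{\kappa_1},\qquad b_{ii}=\frac{h_{11ii}}{\kappa_1}-b_i^2 .
\]

Differentiating \eqref{feq} gives
\begin{equation}\label{diff}
\sum_if_ih_{iij}=\phi_j,\qquad \sum_if_ih_{ii11}+\sum_{i,j,p,q}F^{ij,pq}h_{ij1}h_{pq1}=\phi_{11}.
\end{equation}
Here $|\phi_j|\le C$ and $|\phi_{11}|\le C(1+\kappa_1)\le C\kappa_1$, since $\kappa_1\ge\sqrt{c_0}$. The bound on $\phi_{11}$ needs only $\phi\in C^{1,1}$. Indeed, $\phi|_\Sigma=F(h)$ is $C^2$, and one takes difference quotients of $\langle D\phi(\gamma),\gamma'\rangle$ along the geodesic $\gamma$ with $\gamma'(0)=e_1$, for which $|\gamma''(0)|=\kappa_1$.

Set $\alpha_i=\tau_i/\tau$ and $\beta_i=\eta_i/\eta$. We apply $L$ to the three terms of \eqref{test}. For the first, we use \eqref{simons}, \eqref{diff} and Lemma \ref{second} with $T_{ij}=h_{ij1}$, so that $T_{1i}=\kappa_1b_i$. For the second we use \eqref{tau} and \eqref{diff}, and for the third Lemma \ref{cutoff}. We obtain
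\begin{align*}
Lb&\ge\phi\kappa_1-\sum_if_i\kappa_i^2+\sum_i(f_i-2f_1)b_i^2-C,\\
L(-\log\tau)&\ge\sum_if_i\kappa_i^2+\sum_if_i\alpha_i^2-C,\\
L(2\log\eta)&\ge-2\sum_if_i\beta_i^2-\frac C\eta .
\end{align*}
The sum of the left-hand sides is non-positive, and the terms $\sum_if_i\kappa_i^2$ cancel. Since $\eta\le C$, we get
\begin{equation}\label{sum}
0\ge\phi\kappa_1-\frac C\eta+G,\qquad G=\sum_i\big[(f_i-2f_1)b_i^2+f_i\alpha_i^2-2f_i\beta_i^2\big].
\end{equation}
The gradient of \eqref{test} vanishes, that is, $b_i=\alpha_i-2\beta_i$. Substituting this into $G$ yields the identity
\[
G=2\sum_i(f_i-f_1)(\alpha_i-\beta_i)^2+f_1\sum_i\big(4\alpha_i\beta_i-6\beta_i^2\big).
\]
The first sum is non-negative. In the second, $|\alpha_i|\le C\kappa_1$ by \eqref{tau}, $|\beta_i|\le C/\eta$, and $f_1\le C/\kappa_1$ because $f_1\kappa_1\le\sum_if_i\kappa_i=\phi$. So \eqref{sum} implies
\[
c\,\kappa_1\le\frac C\eta+\frac C{\eta^2\kappa_1},\qquad\text{that is,}\qquad c\,(\eta\kappa_1)^2\le C\eta\kappa_1+C .
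\]
Thus $\eta\kappa_1\le C$ at the maximum point, and $\max Q\le C$. Evaluating $Q$ at the origin gives $\kappa_1(0)\le C\eta(0)^{-2}\le C$. Scaling back proves Theorem \ref{main}. \qed

\begin{remark}\label{general}
The proof applies to $f(\kappa[u])=\phi(x,u)$ for any smooth symmetric $f$ that is homogeneous of degree one and satisfies (a)--(c) of Lemma \ref{structure} along the convex solution $u$, for some $2\le k\le n$ and $\theta\in(0,1)$. For the quotients $\sigma_k/\sigma_l$, the restriction $k-l\le2$ enters only through (c). The good term $\phi\kappa_1$ in \eqref{sum} comes from \eqref{simons} and has no counterpart for Hessian equations.
\end{remark}

\section{Proof of Corollary \ref{cor}}\label{corproof}

If $\Theta<\pi/2$, then $\kappa_{\max}\le\psi\tan\Theta$. Otherwise choose $2\le k\le n$ with $(k-1)\pi/2\le\Theta<k\pi/2$. Let $\mathcal C$ be the convex cone of vectors in $[0,\infty)^n$ with at least $k$ positive entries. Each angle in \eqref{SL} is less than $\pi/2$, so $\kappa[u]\in\mathcal C$. For $\kappa\in\mathcal C$ there is a unique $f(\kappa)>0$ such that
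\[
\sum_i\arctan a_i=\Theta,\qquad a_i=\kappa_i/f(\kappa),
\]
and \eqref{SL} reads $f(\kappa[u])=\psi$. The function $f$ is symmetric and homogeneous of degree one. By the implicit function theorem it extends smoothly to a neighborhood of $\mathcal C$, with
\begin{equation}\label{fi}
f_i=\frac1{1+a_i^2}\Big(\sum_j\frac{a_j}{1+a_j^2}\Big)^{-1}.
\end{equation}
By Remark \ref{general}, it remains to check (a)--(c) for $\kappa\in\mathcal C$ with $\kappa_1\ge\cdots\ge\kappa_n$.

Since $\arctan$ is concave on $[0,\infty)$, the set $\{\kappa\in\mathcal C:f(\kappa)\ge1\}$ is convex. By homogeneity, $f$ is concave on $\mathcal C$. Hence $(f_{ij})\le0$ in the interior of $\mathcal C$, and on all of $\mathcal C$ by continuity. The rest of (a) follows from \eqref{fi}.

Next, $k\arctan a_k\le\Theta$. So \eqref{fi} gives $f_k\ge\cos^2(\Theta/k)f_i$ for every $i$, and (b) follows.

Finally,
\[
na_k\ge\sum_{i\ge k}\arctan a_i\ge\frac\pi2-\arctan a_{k-1}=\arctan\frac1{a_{k-1}}\ge\frac\pi4\min\Big\{1,\frac1{a_{k-1}}\Big\}.
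\]
If $a_{k-1}\ge1$, then $a_{k-1}a_k\ge\pi/(4n)$. If $a_{k-1}<1$, then $a_{k-1}a_k\ge a_k^2\ge\pi^2/(4n)^2$. This proves (c). \qed

\section{Some related literature}\label{lit}

Interior second order estimates begin with Heinz's theorem \cite{Heinz} on the planar Monge--Amp\`ere equation. They fail for $\sigma_k$ with $k\ge3$, by the examples of Pogorelov and Urbas; see \cite{Urbas}. For $\sigma_2$ and for the quotients with $k-l\le2$, three methods are relevant here.

The first is based on a Jacobi inequality, a bound of the form $Lb\ge cF^{ij}b_ib_j$, up to lower order terms, for the logarithm $b$ of the largest eigenvalue or of the trace. It is combined with integral estimates in \cite{Lu,LT,LW1,DZ}, and with the maximum principle in \cite{GQ,Liu1,Wang}. The difficulty lies in the direction $e_1$, which is where the refined concavity inequality is used. In our estimate for $Lb$, the coefficient of $b_1^2$ is $-f_1<0$. This does no harm, because $f_1\le C/\kappa_1$ and the gradient of the cutoff is bounded. For Hessian quotients with $k=n$, Liu \cite{Liu2} avoids the Jacobi inequality in another way, by the Legendre transform and compactness.

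The second method, which we follow, combines a form of strict convexity with a Pogorelov estimate. Lemma \ref{thin} is a quantitative analogue of Mooney's strict $2$-convexity theorem \cite{Mooney1}, and the polynomial $w$ in Lemma \ref{cutoff} is modeled on his barrier. The logarithmic integral in Lemma \ref{thin} is adapted from a known proof that planar convex solutions of $\det D^2u\ge c$ are strictly convex, a result of Aleksandrov and Heinz; see the survey \cite{TW}. Part II is a version, for convex solutions, of the computations in \cite{CW,SUW}. The weight depending on $\tau$ and the use of concavity through Lemma \ref{second} are standard devices in such computations. For the $\sigma_2$ Hessian equation, Mooney \cite{Mooney2} pointed out that the Pogorelov estimate needs only a lower bound for the linearized operator applied to the cutoff.

The third method builds the cutoff from a solution of an auxiliary Dirichlet problem, and requires no convexity. Li and Wu \cite{LW2} introduced it for $\sigma_2(D^2u)=1$; see Qiu--Yan \cite{QY2} for admissible solutions of Hessian quotient equations. For curvature equations, the two graphs being compared have different metrics and normals. Qiu and Yan \cite{QY1} overcame this for the scalar curvature equation by a maximum principle on the product of the two graphs. Han and Ma \cite{HM} extended their work to \eqref{eq} with $\psi\equiv1$, using a compression inequality, a doubling argument and a two-surface Pogorelov estimate. For convex solutions, Lemma \ref{cutoff} makes this machinery unnecessary, since one quadratic polynomial serves for every tangent plane of $\Sigma$.

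\begin{thebibliography}{99}

\bibitem{Andrews} B. Andrews, \emph{Pinching estimates and motion of hypersurfaces by curvature functions}, J. Reine Angew. Math. \textbf{608} (2007), 17--33.

\bibitem{CNS3} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations. III. Functions of the eigenvalues of the Hessian}, Acta Math. \textbf{155} (1985), 261--301.

\bibitem{CNS5} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{Nonlinear second-order elliptic equations. V. The Dirichlet problem for Weingarten hypersurfaces}, Comm. Pure Appl. Math. \textbf{41} (1988), 47--70.

\bibitem{CW} K.-S. Chou and X.-J. Wang, \emph{A variational theory of the Hessian equation}, Comm. Pure Appl. Math. \textbf{54} (2001), 1029--1064.

\bibitem{DZ} W. Dong and R. Zhang, \emph{Interior Hessian estimates for Hessian quotient equations}, arXiv:2608.19087.

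\bibitem{GQ} P. Guan and G. Qiu, \emph{Interior $C^2$ regularity of convex solutions to prescribing scalar curvature equations}, Duke Math. J. \textbf{168} (2019), 1641--1663.

\bibitem{HM} F. Han and Y. Ma, \emph{Interior curvature estimates for graphical curvature quotient equations}, arXiv:2609.39276.

\bibitem{Heinz} E. Heinz, \emph{On elliptic Monge--Amp\`ere equations and Weyl's embedding problem}, J. Analyse Math. \textbf{7} (1959), 1--52.

\bibitem{HS} G. Huisken and C. Sinestrari, \emph{Convexity estimates for mean curvature flow and singularities of mean convex surfaces}, Acta Math. \textbf{183} (1999), 45--70.

\bibitem{John} F. John, \emph{Extremum problems with inequalities as subsidiary conditions}, Studies and Essays Presented to R. Courant on his 60th Birthday, Interscience, New York, 1948, 187--204.

\bibitem{LW1} Z. Li and K. Wu, \emph{A concavity inequality and interior $C^2$ estimate for Hessian quotient equations}, arXiv:2608.17405.

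\bibitem{LW2} Z. Li and K. Wu, \emph{Interior Hessian estimates for the quadratic Hessian equation}, arXiv:2608.23233.

\bibitem{Liu1} J. Liu, \emph{Interior curvature estimate for curvature quotient equations on convex hypersurfaces}, arXiv:2505.00360.

\bibitem{Liu2} J. Liu, \emph{Hessian estimates for convex solutions of Hessian quotient equations via compactness}, arXiv:2610.08442.

\bibitem{Lu} S. Lu, \emph{Interior $C^2$ estimate for Hessian quotient equation in general dimension}, Ann. PDE \textbf{11} (2025), Paper No. 17.

\bibitem{LT} S. Lu and Y.-L. Tsai, \emph{A note on interior $C^2$ estimate for general Hessian quotient equation}, Commun. Pure Appl. Anal. \textbf{33} (2026), 88--100.

\bibitem{Mooney1} C. Mooney, \emph{Strict $2$-convexity of convex solutions to the quadratic Hessian equation}, Proc. Amer. Math. Soc. \textbf{149} (2021), 2473--2477.

\bibitem{Mooney2} C. Mooney, \emph{Remarks on the quadratic Hessian equation}, arXiv:2505.14586.

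\bibitem{QY1} G. Qiu and J. Yan, \emph{Interior curvature estimates for the graphical scalar curvature equation in all dimensions}, arXiv:2609.02581.

\bibitem{QY2} G. Qiu and J. Yan, \emph{Interior estimates for Hessian quotient equations}, arXiv:2609.24549.

\bibitem{QZ} G. Qiu and X. Zhou, \emph{A priori interior estimates for special Lagrangian curvature equations}, arXiv:2407.15159.

\bibitem{SUW} W. Sheng, J. Urbas and X.-J. Wang, \emph{Interior curvature bounds for a class of curvature equations}, Duke Math. J. \textbf{123} (2004), 235--264.

\bibitem{Smith} G. Smith, \emph{Special Lagrangian curvature}, Math. Ann. \textbf{355} (2013), 57--95.

\bibitem{Trudinger} N. S. Trudinger, \emph{On the Dirichlet problem for Hessian equations}, Acta Math. \textbf{175} (1995), 151--164.

\bibitem{TW} N. S. Trudinger and X.-J. Wang, \emph{The Monge--Amp\`ere equation and its geometric applications}, Handbook of Geometric Analysis, No. 1, International Press, 2008, 467--524.

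\bibitem{Tsai} Y.-L. Tsai, \emph{A concavity inequality for Hessian quotient equations}, arXiv:2608.16383.

\bibitem{Urbas} J. Urbas, \emph{On the existence of nonclassical solutions for two classes of fully nonlinear elliptic equations}, Indiana Univ. Math. J. \textbf{39} (1990), 355--382.

\bibitem{Wang} B. Wang, \emph{Interior curvature estimates for convex solutions of a prescribed curvature quotient equation}, arXiv:2608.20188.

\end{thebibliography}

\end{document}
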